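# A short proof of the Auer–Voit limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auer and Voit proved that the empirical measures of the Heckman–Opdam processes of type A, started at the origin, converge almost surely to the free additive convolution of a uniform law and a semicircle law. We prove this for all coupling constants $k\in[1/2,\infty]$ with three short lemmas: one integration by parts, one power-sum identity and one application of Itô's formula. The first lemma also gives their formula for the free positive multiplicative Brownian motion.

## 1. The theorem and its history

For $k\in[1/2,\infty]$, consider

$$
d\tilde X_{t,i}=\frac1{\sqrt k}\,dB_{t,i}+\sum_{j\ne i}\coth(\tilde X_{t,i}-\tilde X_{t,j})\,dt,
\qquad \tilde X_0=0,\qquad 1\le i\le N,
$$

where $B$ is a standard Brownian motion in $\mathbb R^N$. The noise is absent when $k=\infty$. Solutions are continuous and lie in the chamber $C=\{x_1<\dots<x_N\}$ for all $t>0$. For $k<\infty$ their existence is standard (see [GM]). For $k=\infty$ a proof is included in the appendix.

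The rescaled process $X(t)=\tilde X_{t/N}$ satisfies

$$
dX=\sigma\,dW+b(X)\,dt,\qquad
b_i(x)=\frac1N\sum_{j\ne i}\coth(x_i-x_j),\qquad \sigma^2=\frac1{kN},
\tag{1}
$$

where $W(t)=\sqrt N\,B_{t/N}$ is again a standard Brownian motion.

Let $U_t$ be the uniform law on $[-t,t]$, and let $\mu_{sc,2\sqrt t}$ be the centred semicircle law of radius $2\sqrt t$, which has variance $t$. Put

$$
\nu_t=U_t\boxplus\mu_{sc,2\sqrt t},\qquad \nu_0=\delta_0 .
$$

**Theorem** (Auer–Voit [AV, Theorem 1.1]). *Let $k\in[1/2,\infty]$. Almost surely, for every $t>0$,*

$$
\frac1N\sum_{i=1}^N\delta_{X_i(t)}\longrightarrow\nu_t
\qquad\text{weakly as }N\to\infty .
$$

No assumption is made on the joint law of the systems for different $N$.

### Known proofs

I know of two routes to the theorem. Both begin with [AV, Theorem 3.1], which shows that the empirical measure of the $e^{2X_i(t)}$ converges to the law of Biane's free positive multiplicative Brownian motion [B1, B2]. That step treats a hierarchy of moment SDEs using stopping times, Gronwall's lemma, the Burkholder–Davis–Gundy inequality and a Carleman estimate. The logarithm of Biane's law must then be identified with $\nu_t$.

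1. Auer and Voit [AV] do this at $k=1$. Using explicit formulas for spherical functions, they realize the particles as the eigenvalues of a Hermitian Brownian motion with drift. They then apply asymptotic freeness.
2. Auer [A] computes the moments of $\nu_t$ and compares with Biane's moment formula. His proof uses free Itô calculus and a new double-sum identity for Stirling numbers, whose proof takes several pages.

Convergence to Biane's law was known earlier for $k=1$ [K] and $k=1/2$ [MP]. The recent paper [LDNR] treats the case $k=1/2$ with more general initial data, and quotes the additive description from [A, AV].

### What is new

The contribution is the proof in Section 3.

- **Lemma 1** computes the exponential moments of $\nu_t$ directly from its $R$-transform. It replaces the spherical functions and random matrices of [AV] and the Stirling-number identity of [A].
- **Lemma 3** shows that every particle stays uniformly close to its position in the noiseless system, with a Gaussian tail bound. It replaces all the stochastic moment estimates.

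The proof uses no result of [AV] or [A], and no fact about free multiplicative convolution or Biane's law.

Several ideas have precedents. The power-sum identity in Lemma 2 is the noiseless case of a calculation in [AV], and we rederive it. Voit and Woerner [VW] observed, for Bessel processes, that the noiseless system determines the limit. Monotonicity of repulsive drifts underlies the work of Cépa and Lépingle [CL]. Lagrange inversion and residue formulas are familiar for Biane's laws [B1, DH]. Up to affine changes, the map $z(v)$ below appears in the work of Claeys and Wang [CW] on equispaced external sources.

## 2. Textbook tools

Besides Cauchy's formula, Itô's formula and the Borel–Cantelli lemma, we use the following facts. We write $[v^n]f$ for the coefficient of $v^n$ in $f$.

**The $R$-transform** [NS, Lecture 12]. For a compactly supported probability measure $\mu$, the Cauchy transform $G_\mu(z)=\int(z-x)^{-1}\mu(dx)$ is invertible near $\infty$, with inverse $1/w+R_\mu(w)$. Free convolution preserves compact support and adds $R$-transforms. The semicircle law of variance $t$ has $R(w)=tw$. Hence $G_{\nu_t}^{-1}(w)=G_{U_t}^{-1}(w)+tw$, that is,

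$$
G_{\nu_t}\bigl(\zeta+tG_{U_t}(\zeta)\bigr)=G_{U_t}(\zeta)\qquad\text{for large }|\zeta| .
\tag{2}
$$

**Lagrange inversion** [S, §5.4]. Let $\phi$ be a power series with $\phi(0)\neq0$, and let $\psi(q)$ be the formal power series solving $\psi=q\,\phi(\psi)$. For every polynomial $H$ and every $n\ge1$,

$$
n\,[q^n]\,H(\psi(q))=[v^{n-1}]\,H'(v)\,\phi(v)^n .
\tag{3}
$$

**The method of moments** [Bil, §30]. If all moments of a sequence of probability measures on $\mathbb R$ converge to those of a compactly supported probability measure, then the sequence converges weakly to that measure.

**The maximal inequality** [RY, Chapters II and IV]. A nonnegative continuous local martingale $M$ with constant $M_0$ is a supermartingale, and $\mathbb P(\sup_tM_t\ge a)\le M_0/a$ for $a>0$.

## 3. The proof

### The limit law

**Lemma 1.** *For $n\ge1$, the functions $m_n(t)=\int e^{2nx}\,\nu_t(dx)$ satisfy*

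$$
\dot m_n=2n\Bigl(m_n+\sum_{a=1}^{n-1}m_am_{n-a}\Bigr),\qquad m_n(0)=1 .
\tag{4}
$$

*Proof.* Fix $t>0$. We have $G_{U_t}(\zeta)=\frac1{2t}\log\frac{\zeta+t}{\zeta-t}$. With $\zeta=t(1+2v)$, equation (2) says that for large $|v|$,

$$
G_{\nu_t}(z(v))=\frac{z(v)}t-1-2v,
\qquad\text{where}\quad
z(v)=t(1+2v)+\frac12\log\Bigl(1+\frac1v\Bigr).
$$

The logarithm is the principal branch, so $z$ is holomorphic on $|v|>1$.

Let $v$ run once counterclockwise around a large circle centred at $0$. Since $z(v)=2tv+O(1)$, the closed curve $z=z(v)$ winds once around each point of the support of $\nu_t$. Therefore

$$
m_n(t)=\frac1{2\pi\mathrm i}\oint e^{2nz}\,G_{\nu_t}(z)\,dz
=-\frac1{2\pi\mathrm i}\oint 2v\,e^{2nz(v)}z'(v)\,dv
=\frac1{2\pi\mathrm i\,n}\oint e^{2nz(v)}\,dv .
\tag{5}
$$

The first equality is Cauchy's formula. The second holds because the entire function $(z/t-1)e^{2nz}$ has integral zero over a closed curve. The third is integration by parts.

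Now $e^{2z(v)}=\phi_t(v)/v$, where $\phi_t(v)=(1+v)e^{2t(1+2v)}$ is entire. So (5) reads

$$
m_n(t)=\frac1n\,[v^{n-1}]\,\phi_t(v)^n .
\tag{6}
$$

This also holds at $t=0$, where both sides equal $1$.

By (3) with $H(v)=v$, the solution of $\psi=q\,\phi_t(\psi)$ is $\psi=\sum_{n\ge1}m_n(t)q^n$. Differentiate (6) in $t$ and apply (3) with $H(v)=v+v^2$:

$$
\dot m_n=2\,[v^{n-1}]\,(1+2v)\,\phi_t(v)^n=2n\,[q^n]\,(\psi+\psi^2).
$$

This is (4). ∎

### The noiseless system

Let $\xi$ be the solution of (1) for $k=\infty$. Thus $\dot\xi=b(\xi)$ for $t>0$, and $\xi(0)=0$.

**Lemma 2.** *For every $t>0$, the measures $\frac1N\sum_i\delta_{\xi_i(t)}$ converge weakly to $\nu_t$.*

*Proof.* Put $y_i=e^{2\xi_i}$ and $p_n=\frac1N\sum_iy_i^n$. Then $\coth(\xi_i-\xi_j)=\frac{y_i+y_j}{y_i-y_j}$. Symmetrizing in $i$ and $j$ gives

$$
\dot p_n=\frac n{N^2}\sum_{i\ne j}(y_i^n-y_j^n)\,\frac{y_i+y_j}{y_i-y_j}
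=\frac n{N^2}\sum_{i\ne j}\Bigl(y_i^n+y_j^n+2\sum_{a=1}^{n-1}y_i^ay_j^{n-a}\Bigr).
$$

Adding and subtracting the terms with $i=j$, we get

$$
\dot p_n=c\,p_n+2n\sum_{a=1}^{n-1}p_ap_{n-a},\qquad c=2n\Bigl(1-\frac nN\Bigr).
$$

Since $p_n(0)=1$, it follows that

$$
p_n(t)=e^{ct}+2n\int_0^te^{c(t-s)}\sum_{a=1}^{n-1}p_a(s)\,p_{n-a}(s)\,ds .
$$

By Lemma 1, the $m_n$ satisfy the same recursion with $c=2n$. Induction on $n$ therefore gives $p_n\to m_n$ uniformly on bounded time intervals as $N\to\infty$.

By the method of moments, $\frac1N\sum_i\delta_{y_i(t)}$ converges weakly to the image of $\nu_t$ under $x\mapsto e^{2x}$, which has compact support in $(0,\infty)$. Applying the map $y\mapsto\frac12\log y$, which is continuous on $(0,\infty)$, proves the lemma. ∎

### Removing the noise

**Lemma 3.** *For $k<\infty$ and all $T,\varepsilon>0$,*

$$
\mathbb P\Bigl(\max_{t\le T}\,\max_i\,|X_i(t)-\xi_i(t)|\ge\varepsilon\Bigr)
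\le 2N\exp\Bigl(-\frac{kN\varepsilon^2}{2T}\Bigr).
$$

*Proof.* Put $Z=X-\xi$, fix $\lambda>0$, and let

$$
S_t=e^{-\lambda^2\sigma^2t/2}\sum_i\cosh(\lambda Z_i(t)).
$$

The exponential factor cancels the second-order term in Itô's formula. Hence

$$
S_t=M_t+\lambda\int_0^te^{-\lambda^2\sigma^2s/2}D_s\,ds,
$$

where $M$ is a continuous local martingale with $M_0=N$, and

$$
\begin{aligned}
D&=\sum_i\sinh(\lambda Z_i)\,\bigl(b_i(X)-b_i(\xi)\bigr)\\
&=\frac1N\sum_{i>j}\bigl(\sinh\lambda Z_i-\sinh\lambda Z_j\bigr)\bigl(\coth(X_i-X_j)-\coth(\xi_i-\xi_j)\bigr).
\end{aligned}
$$

In each term of the last sum, the first factor has the sign of $Z_i-Z_j=(X_i-X_j)-(\xi_i-\xi_j)$. The second has the opposite sign, because both gaps are positive and $\coth$ decreases on $(0,\infty)$. Thus $D\le0$, and so $0\le S\le M$.

If $|Z_i(t)|\ge\varepsilon$ for some $i$ and some $t\le T$, then $M_t\ge S_t\ge\frac12e^{\lambda\varepsilon-\lambda^2\sigma^2T/2}$. By the maximal inequality, this has probability at most $2Ne^{-\lambda\varepsilon+\lambda^2\sigma^2T/2}$. Take $\lambda=\varepsilon/(\sigma^2T)$ and recall that $\sigma^2=1/(kN)$. ∎

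### Proof of the theorem

For $k=\infty$ the theorem is Lemma 2. For $k<\infty$, the bound in Lemma 3 is summable in $N$. Apply the Borel–Cantelli lemma with $T=r$ and $\varepsilon=1/r$ for each $r\in\mathbb N$. Almost surely, $\max_i|X_i(t)-\xi_i(t)|\to0$ for all $t$.

On this event, for every $t>0$ and every bounded Lipschitz function $f$,

$$
\Bigl|\frac1N\sum_if(X_i(t))-\frac1N\sum_if(\xi_i(t))\Bigr|
\le\operatorname{Lip}(f)\,\max_i|X_i(t)-\xi_i(t)|\longrightarrow0 .
$$

Lemma 2 now gives $\frac1N\sum_if(X_i(t))\to\int f\,d\nu_t$. ∎

The same proof works if $k\in[1/2,\infty]$ depends on $N$ in an arbitrary way.

## 4. The formula for free multiplicative Brownian motion

Let $g_s$ be Biane's free multiplicative Brownian motion, and let $\mu_s$ be the law of $g_sg_s^*$, normalized as in [AV]. This law has compact support, and Biane computed its moments (see [B1], or [A, §1]):

$$
\int y^n\,\mu_s(dy)=\frac{e^{ns}}n\sum_{j=0}^{n-1}\binom n{j+1}\frac{(2ns)^j}{j!}.
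\tag{7}
$$

**Corollary** ([AV, Theorem 3.2] and [A, Corollary 1.3]). *For $t>0$ and $\alpha\in\mathbb C\setminus\{0\}$,*

$$
\int e^{2\alpha x}\,\nu_t(dx)=\frac{e^{2\alpha t}}\alpha\sum_{j\ge0}\binom\alpha{j+1}\frac{(4\alpha t)^j}{j!}.
$$

*In particular, $\mu_{2t}$ is the image of $U_t\boxplus\mu_{sc,2\sqrt t}$ under $x\mapsto e^{2x}$.*

*Proof.* The computation (5) holds with $\alpha$ in place of $n$. The integral is therefore $1/\alpha$ times the coefficient of $v^{-1}$ in the Laurent expansion of $e^{2\alpha t}(1+1/v)^\alpha e^{4\alpha tv}$ on $|v|>1$. This gives the stated series. For $\alpha=n\in\mathbb N$ it equals (7) with $s=2t$, and compactly supported measures are determined by their moments. ∎

## Appendix. The noiseless solution started at the origin

The statement in [AV] presupposes the existence of $\xi$. For completeness we give the standard gradient-flow argument (cf. [Br]).

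On $C$ we have $b=\nabla V$, where $V(x)=\frac1N\sum_{i>j}\log\sinh(x_i-x_j)$. The function $V$ is concave and tends to $-\infty$ at each boundary point of $C$. Fix $w\in C$, and let $u$ be the maximal solution of $\dot u=b(u)$ with $u(0)=a\in C$. By concavity,

$$
\tfrac{d}{dt}\tfrac12|u-w|^2=\langle b(u),u-w\rangle\le V(u)-V(w)\le|b(w)|\,|u-w| .
$$

Since $V(u(t))$ is nondecreasing, integration gives

$$
|u(t)-w|\le|a-w|+t\,|b(w)|,\qquad V(u(t))\ge V(w)-\frac{|a-w|^2}{2t}.
$$

So for $0<\delta\le t\le T$ and bounded $a$, the point $u(t)$ stays in a fixed compact subset of $C$. In particular, $u$ exists for all time.

By concavity again, the distance between two solutions is nonincreasing. As $a\to0$ in $C$, the solutions therefore converge uniformly to a continuous path $\xi$ with $\xi(0)=0$. For $t>0$ this path lies in $C$ and solves the ODE. The same contraction gives uniqueness.

Finally, the drift is absolutely integrable at time $0$, so Itô's formula in Lemma 3 applies from $t=0$. Indeed, for each $l$,

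$$
\sum_{i>l}b_i(\xi)=\frac1N\sum_{i>l\ge j}\coth(\xi_i-\xi_j)
$$

is a sum of positive terms. Its integral over $[\delta,t]$ is an increment of $\sum_{i>l}\xi_i$, which stays bounded as $\delta\downarrow0$. The same argument applies to $b(X)$, using the increments of $X-\sigma W$.
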